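\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sR}{\mathcal R}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title{Job Search, Savings and Effort without Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the basic model of job search with savings, a risk-averse worker moves in and out of employment and chooses how much to consume and how hard to search. Lentz and Tran{\ae}s (Journal of Labor Economics, 23, 467--489, 2005) showed that search effort falls with wealth, provided the worker is given access to lotteries which make the value functions concave. We determine whether the lotteries can be removed. In continuous time they can. Effort falls with wealth whatever the interest rate and whatever the shape of the cost of effort, even if the worker also controls the rate of job loss. If job loss is exogenous and the interest rate is at most the discount rate, then both value functions are concave, and neither of these two conditions can be dropped. In discrete time the lotteries cannot be removed. With power utility and a quadratic cost, both value functions can fail to be concave, and a richer worker may search strictly harder than a poorer one.
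\end{abstract}

\section{Introduction}

A worker who loses her job can protect herself in two ways: she can draw on her savings, and she can look harder for work. Models which combine the two are used to explain the length of unemployment spells and to design unemployment insurance. Their central prediction is that wealthier workers search less, so that the rate of leaving unemployment rises as savings run down.

The obstacle to proving this prediction is that the worker's problem is not concave. Effort determines the probability of each employment history, and this probability multiplies the utility of consumption along the history. The value function is thus a supremum of concave functions, one for each search plan. If jobs can be lost, then any failure of concavity in the value of unemployment may be passed to the value of employment, and back again.

Lentz and Tran{\ae}s~\cite{LT} study the model in discrete time and avoid the obstacle by letting the worker enter fair lotteries over wealth. This makes the value functions concave, and they prove that effort decreases with wealth when utility is separable in consumption and effort. They also report that non-concavity never arose in their simulations. Chetty~\cite{Chetty} and Card, Chetty and Weber~\cite{CCW} assume concavity in closely related models, and Lise~\cite{Lise} analyses a continuous-time version with on-the-job search through its first-order conditions. As far as we know, it has remained open whether concavity, or the wealth effect itself, holds in the model without lotteries.

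Other work treats neighbouring questions. With exogenous transition rates the problem is concave, and is analysed by Bayer and W\"alde~\cite{BW} and Achdou et al.~\cite{AHLLM}. Danforth~\cite{Danforth}, Eeckhout and Sepahsalari~\cite{ES} and Rendon~\cite{Rendon} study how wealth affects the jobs a worker accepts or applies for, under conditions such as decreasing absolute risk aversion; Rendon also addresses concavity in that setting. Clausen and Strub~\cite{CS} justify first-order conditions in non-concave problems, but such conditions do not by themselves sign the wealth effect.

In this article the worker has wealth $A=(A_t)_{t\geq0}$ and employment status $I=(I_t)_{t\geq0}$, where $0$ denotes unemployment and $1$ employment. She chooses consumption $c$ and the rate $\lambda$ at which her status changes, so as to maximise
\begin{equation}\label{eq:objective}
\E\left[\int_0^\infty e^{-\rho t}\{u(c_t)-C_{I_t}(\lambda_t)\}\,dt\right].
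\end{equation}
Here $C_0$ is the cost of search. The function $C_1$ can include a disutility of work and a cost of keeping the job, as in Wang and Williamson~\cite{WW}. As in the stopping problem of Hobson and Zeng~\cite{HZ}, we use the rate itself as the control, and its cost enters only through a conjugate function. The cost therefore need not be convex or smooth.

Our main result, Theorem~\ref{thm:main}, is that the gain from being employed is non-increasing in wealth at every interest rate $r\geq0$. Hence so is search effort. No assumption is made on how risk aversion varies with consumption. Moreover, the value of unemployment is concave if $r\leq\rho$, and the value of employment is concave if $r\geq\rho$ or if job loss is exogenous. We obtain the wealth effect first and deduce concavity from it. The order matters, since there are examples in which one of the value functions is not concave.

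The proof relies on the fact that wealth cannot pass from one level to another without visiting the levels in between. This is false in discrete time, and so is the result: Theorem~\ref{thm:discrete} gives a counterexample with the usual functional forms.

\section{The set-up}

Fix $\rho>0$, $r\geq0$ and incomes $0<y_0<y_1$, and set $\Delta=y_1-y_0$. Wealth evolves according to
\[ dA_t=(rA_t+y_{I_t}-c_t)\,dt \]
and must stay in $[0,\bar a]$, where $0<\bar a<\infty$. Any borrowing limit at which the unemployed worker's income exceeds her interest payments can be moved to zero by a translation.

The utility function $u:(0,\infty)\to\R$ is $C^1$, strictly increasing and strictly concave, with $u'(\infty)=0$. We set $u(0)=u(0+)$. In state $i$ the transition rate is chosen from a non-empty compact set $\Lambda_i\subset[0,\infty)$, and $C_i:\Lambda_i\to[0,\infty)$ is bounded and lower semi-continuous. Let $\bar\lambda$ be an upper bound for the rates. We say that \emph{job loss is exogenous} if $\Lambda_1$ is a singleton. The upper bounds on wealth and on the rates are removed in Corollary~\ref{cor:unbounded}.

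\begin{defn}
A strategy is a pair $(c,\lambda)$ of predictable functionals of the path of $I$, with $c\geq0$ locally integrable and $\lambda_t\in\Lambda_{I_{t-}}$. Under this strategy $I$ changes state with intensity $\lambda$. The strategy is admissible from $(a,i)$ if $A$ stays in $[0,\bar a]$ when $(A_0,I_0)=(a,i)$.
\end{defn}

The law of $I$ under a given strategy does not depend on initial wealth. If two workers with the same status use the same strategy and their wealths initially differ by $h$, then at time $t$ they differ by $he^{rt}$.

Let $V_i(a)$ be the supremum of \eqref{eq:objective} over strategies admissible from $(a,i)$, and let
\[ D=V_1-V_0 \]
be the gain from employment. The worker can always hold her wealth fixed by consuming $rA_t+y_{I_t}$, so $V_i$ is bounded below. It is bounded above because $u$ is concave and
\begin{equation}\label{eq:budget}
\int_0^\infty e^{-\rho t}c_t\,dt=a+\int_0^\infty e^{-\rho t}\{(r-\rho)A_t+y_{I_t}\}\,dt .
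\end{equation}
We need only consider strategies with finite payoff.

For $p>0$ and $z\in\R$ define
\[ u^*(p)=\max_{c\geq0}\{u(c)-pc\},\qquad \Psi_i(z)=\max_{\lambda\in\Lambda_i}\{\lambda z-C_i(\lambda)\}. \]
The first maximum is attained at a unique point $\chi(p)$, where $\chi$ is continuous and non-increasing and $(u^*)'=-\chi$. Each $\Psi_i$ is convex, non-decreasing and Lipschitz. Set
\[ H_i(a,p)=u^*(p)+p(ra+y_i),\qquad F_i=\rho V_i-\Psi_i(V_{1-i}-V_i). \]
The function $H_i(a,\cdot)$ is convex. It is strictly decreasing to the left of $\pi_i(a):=u'(ra+y_i)$ and strictly increasing to the right, and its minimum is $u(ra+y_i)$. Note that
\begin{equation}\label{eq:diff}
H_1(a,p)-H_0(a,p)=\Delta p,\qquad F_1-F_0=N(D),
\end{equation}
where $N(z)=\rho z+\Psi_0(z)-\Psi_1(-z)$ is continuous and strictly increasing.

\subsection{Some preliminary results}

\begin{lem}\label{lem:lip}
There are constants $0<m\leq M<\infty$ such that $mh\leq V_i(a+h)-V_i(a)\leq Mh$ whenever $0\leq a<a+h\leq\bar a$.
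\end{lem}

\begin{proof}
A worker who starts at $a$ and consumes $y_0/2$ reaches $a+h$ within time $2h/y_0$, unless her status changes first, which has probability $O(h)$. In the former case let her continue with a nearly optimal strategy, and in the latter let her hold her wealth fixed. This gives the upper bound.

For the lower bound take a strategy admissible from $(a,i)$, let $B=\bar a+r\bar a+y_1$, and define
\[ X_t=\min\Big\{h(1-t)_+,\ \min_{s\leq t}(\bar a-A_s)\Big\}. \]
Then $X_0=h$, $X_1=0$, $0\leq-\dot X\leq B$ and $0\leq X\leq\bar a-A$. Hence $A+X$ is an admissible wealth process from $a+h$, with the same rates and with consumption $c+rX-\dot X\geq c-\dot X$. Since $\int_0^1c_t\,dt\leq B$, the set $\{t\leq1:c_t>2B\}$ has measure at most $1/2$. On this set $\dot A<0$, and so $-\dot X\leq h$ almost everywhere. The integral of $-\dot X$ over the rest of $[0,1]$ is therefore at least $h/2$, and the gain in utility is at least $e^{-\rho}u'(3B)h/2$.
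\end{proof}

We will use the dynamic programming principle in the following form. If a stopping time $\tau\leq\infty$ is attached to each admissible strategy, then
\begin{equation}\label{eq:DPP}
V_i(a)=\sup\E\left[\int_0^\tau e^{-\rho t}\{u(c_t)-C_{I_t}(\lambda_t)\}\,dt+e^{-\rho\tau}V_{I_\tau}(A_\tau)\right],
\end{equation}
where the last term is zero on $\{\tau=\infty\}$. This is standard for piecewise deterministic processes, see Davis~\cite{Davis} and Soner~\cite{Soner}. No measurable selection is needed here, since the construction in Lemma~\ref{lem:lip} transfers nearly optimal strategies from a finite grid to all wealth levels.

\section{Heuristics}

If the value functions are smooth then they solve
\begin{equation}\label{eq:HJB}
\rho V_0=H_0(a,V_0')+\Psi_0(D),\qquad \rho V_1=H_1(a,V_1')+\Psi_1(-D).
\end{equation}
The optimal job-finding rate is $\Psi_0'(D)$, so we want to show that $D$ decreases. Differentiating the first equation twice produces the term $\Psi_0''(D)(D')^2$, which has the wrong sign for a direct proof of concavity.

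Instead we use the Euler equation. Away from the constraints, $e^{(r-\rho)t}V'_{I_t}(A_t)$ should be a martingale under optimal behaviour (compare Chamberlain and Wilson~\cite{CW}). Suppose $r\leq\rho$, start from $(x,i)$, and stop when wealth first falls to a level $a<x$. We do not know the worker's status at that time, but we do know her wealth. Thus
\[ V_i'(x)\leq\max\{V_0'(a),V_1'(a)\}. \]
So the \emph{larger} of the two marginal values is non-increasing, whatever the costs of effort. If $r\geq\rho$ we stop at a higher level instead, and find that the \emph{smaller} is non-increasing.

At a critical point of $D$ the two marginal values have a common value $p$, and \eqref{eq:diff} and \eqref{eq:HJB} give $N(D)=\Delta p$. If $D$ rose from a local minimum to a local maximum, then $p$ would rise too, which we have just excluded.

To make this rigorous we must deal with the constraints, and with the convex kinks which value functions of non-concave problems can have (Skiba~\cite{Skiba}).

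\section{Verification}

We first record the sense in which \eqref{eq:HJB} holds. Parts (a) and (b) below are a form of the constrained viscosity property of Soner~\cite{Soner}. We give the proof because consumption is unbounded. Throughout, neighbourhoods and local maxima are relative to $[0,\bar a]$, so that a local maximum may lie at an endpoint.

\begin{lem}\label{lem:HJB}
\begin{enumerate}
\item[(a)] If $V_i$ is differentiable at $a\in(0,\bar a)$, then $H_i(a,V_i'(a))=F_i(a)$.
\item[(b)] If $\psi$ is $C^1$ near $a\in[0,\bar a]$, $\psi'(a)>0$, and $V_i-\psi$ has a local maximum at $a$, then $H_i(a,\psi'(a))\geq F_i(a)$.
\item[(c)] If $V_i$ is concave, then it is $C^1$ on $(0,\bar a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose (b) fails. After adding a constant and $(x-a)^2$ to $\psi$, we may assume that $\psi(a)=V_i(a)$ and that there are $\epsilon,\theta>0$ such that, for $x\in[0,\bar a]$ with $|x-a|\leq\epsilon$,
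\[ V_i(x)\leq\psi(x)-(x-a)^2,\qquad H_i(x,\psi'(x))+\Psi_i(V_{1-i}(x)-\psi(x))-\rho\psi(x)\leq-\theta. \]
For an admissible strategy let $\tau$ be the first time at which the status changes or $|A_t-a|=\epsilon$, and let $\zeta=\E\int_0^\tau e^{-\rho t}dt$. Then $\E[e^{-\rho\tau};I_\tau=i]\geq1-(\rho+\bar\lambda)\zeta$. Apply Dynkin's formula to the function which equals $\psi$ in state $i$ and $V_{1-i}$ in the other state. We find that the expectation in \eqref{eq:DPP} is at most
\[ V_i(a)-\theta\zeta-\epsilon^2\big(1-(\rho+\bar\lambda)\zeta\big)_+\leq V_i(a)-\min\{\theta/(\rho+\bar\lambda),\epsilon^2\}. \]
The bound does not depend on the strategy, which contradicts \eqref{eq:DPP}.

For (a), use constant controls $c>0$ and $\lambda$ in \eqref{eq:DPP} until the earlier of time $h$ and the first transition. Letting $h\downarrow0$ and maximising over the controls gives $H_i(a,V_i'(a))\leq F_i(a)$. The reverse inequality follows from (b), since $V_i'(a)\geq m$ and a continuous function can be touched from above by a $C^1$ function at any point of differentiability.

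For (c), suppose $V_i$ has a kink at $a$. By (a) and continuity both one-sided derivatives solve $H_i(a,p)=F_i(a)$. Then $H_i(a,q)<F_i(a)$ for $q$ strictly between them, and $\psi(x)=qx$ contradicts (b).
\end{proof}

Let $\lambda_i^*(a)$ be the smallest maximiser over $\Lambda_i$ of
\begin{equation}\label{eq:rate}
\lambda\mapsto\lambda\{V_{1-i}(a)-V_i(a)\}-C_i(\lambda),
\end{equation}
and let $\Theta_i(a)=F_i(a)-u(ra+y_i)$. By Lemma~\ref{lem:HJB}(a) and continuity, $\Theta_i\geq0$.

\begin{prop}\label{prop:verify}
There is an optimal strategy in feedback form with $\lambda_t=\lambda^*_{I_{t-}}(A_t)$. Under any optimal strategy, almost surely and for almost every $t$, the rate $\lambda_t$ maximises \eqref{eq:rate} at $(a,i)=(A_t,I_t)$.
\end{prop}

\begin{proof}
For an admissible strategy define, between transitions and while $I_t=i$,
\begin{align*}
\Gamma^1_t&=F_i(A_t)-u(c_t)-\tfrac{d}{dt}V_i(A_t),\\
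\Gamma^2_t&=\Psi_i\big((V_{1-i}-V_i)(A_t)\big)-\lambda_t(V_{1-i}-V_i)(A_t)+C_i(\lambda_t).
\end{align*}
The map $t\mapsto V_i(A_t)$ is absolutely continuous, and compensating the jumps of $e^{-\rho t}V_{I_t}(A_t)$ shows that the payoff is
\[ V_{I_0}(A_0)-\E\int_0^\infty e^{-\rho t}(\Gamma^1_t+\Gamma^2_t)\,dt . \]
Clearly $\Gamma^2\geq0$. Consider a time at which $A$ and $V_i(A)$ are differentiable and the budget equation holds. If $\dot A_t=0$, then $\Gamma^1_t=\Theta_i(A_t)\geq0$. Otherwise $A_t$ is an interior point at which $V_i$ is differentiable, and $\Gamma^1_t\geq0$ by Lemma~\ref{lem:HJB}(a). This proves the second claim. For the first we need a consumption rule with $\Gamma^1=0$.

Where $\Theta_i=0$, let the worker hold her wealth fixed. Now let $J$ be a component of $\{\Theta_i>0\}$. By Lemma~\ref{lem:HJB}(b), $Z(a)=V_i(a)-\int_0^a\pi_i(x)dx$ has no local maximum in $J$. Hence $J$ consists of a left piece on which $Z$ strictly decreases and a right piece on which it strictly increases, one of which may be absent. The outer endpoint of a piece is not in $J$, since otherwise it would be a local maximum. So $\Theta_i$ vanishes there.

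On each piece $V_i'$ lies almost everywhere on one side of $\pi_i$, and on that side $H_i(a,p)=F_i(a)$ has at most one root. For almost every $a$ this root exists and lies in $[m,M]$. By compactness it exists and is continuous on the closure of the piece, so $V_i$ is $C^1$ there. Let the worker consume $\chi(V_i')$, choosing either piece at a point common to both. The drift of wealth is then continuous on each piece, negative on the left one and positive on the right one. Until the next transition wealth moves monotonically towards the outer endpoint, and stays there if it arrives. This rule is admissible and has $\Gamma^1=0$.
\end{proof}

\section{Wealth effects and concavity}

Let $\sR$ be the set of points of $(0,\bar a)$ at which both value functions are differentiable. It has full measure. Define
\[ L(a)=\max_i\esssup_{(a,\bar a)}V_i'\quad(0\leq a<\bar a),\qquad \ell(a)=\min_i\essinf_{(0,a)}V_i'\quad(0<a\leq\bar a). \]
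Both functions are non-increasing with values in $[m,M]$. Moreover $L$ is right-continuous and $\ell$ is left-continuous.

\begin{lem}\label{lem:envelope}
Let $a\in\sR$. If $r\leq\rho$, then $\max_iV_i'(a)=L(a)$. If $r\geq\rho$, then $\min_iV_i'(a)=\ell(a)$.
\end{lem}

\begin{proof}
Suppose $r\leq\rho$ and let
\[ S=\max_j\sup_{0<h\leq\bar a-a}\frac{V_j(a+h)-V_j(a)}{h}, \]
so that $0<\max_jV_j'(a)\leq S\leq L(a)$. Fix $a\leq x<x+h\leq\bar a$, and take a strategy admissible from $(x+h,i)$, with wealth process $A$. A worker who starts from $(x,i)$ can use the same strategy until the first time $\tau$ at which her wealth $A_t-he^{rt}$ equals $a$. Up to $\tau$ the two workers receive the same utility, and on $\{\tau<\infty\}$ their discounted continuation values differ by
\[ e^{-\rho\tau}\{V_{I_\tau}(a+he^{r\tau})-V_{I_\tau}(a)\}\leq She^{(r-\rho)\tau}\leq Sh. \]
By \eqref{eq:DPP}, $V_i(x+h)-V_i(x)\leq Sh$. Hence $S=L(a)$.

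The quotients which define $S$ extend continuously to $h=0$, so the supremum is attained for some $j$ and some $h\geq0$. If $h>0$, then $V_j$ is affine with slope $L(a)$ on $[a,a+h]$, because $V_j'\leq L(a)$ almost everywhere on that interval. In either case $V_j'(a)=L(a)$.

Now suppose $r\geq\rho$, and let $S=\min_j\inf_{0<h\leq a}\{V_j(a)-V_j(a-h)\}/h\geq\ell(a)$. For $0\leq x<x+h\leq a$, let a worker at $(x+h,i)$ copy a strategy admissible from $(x,i)$ until the first time $\tau$ at which her wealth $A_t+he^{rt}$ equals $a$. This time is bounded, since $A\geq0$ and $r>0$. Her discounted continuation value exceeds that of the poorer worker by at least $She^{(r-\rho)\tau}\geq Sh$. Hence $S=\ell(a)$, and we finish as before.
\end{proof}

\begin{thm}\label{thm:main}
The gain from employment $D$ is non-increasing on $[0,\bar a]$, and it is strictly decreasing if $r\neq\rho$. If $r\leq\rho$, then $V_0$ is concave. If $r\geq\rho$, or if job loss is exogenous, then $V_1$ is concave.
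\end{thm}

\begin{proof}
Suppose that $D(x)<D(x')$ for some $x<x'$.

\medskip\noindent
\emph{The case $r\leq\rho$.} Let $a_0$ be the largest minimiser of $D$ on $[0,x']$. Then $a_0<x'$, and $D>D(a_0)$ on $(a_0,x']$. Let $q=L(a_0)$. We first show that
\begin{equation}\label{eq:step1}
N(D(a_0))<\Delta q .
\end{equation}
Let $D^*=\max_{[a_0,\bar a]}D>D(a_0)$. For small $\epsilon>0$ define $\psi(z)=\epsilon^{-1}\int_{z-\epsilon}^zV_0(w)\,dw$ on $[a_0+\epsilon,\bar a]$. Then $\psi$ is $C^1$, $m\leq\psi'\leq q$ and $|\psi-V_0|\leq M\epsilon$. By Jensen's inequality and Lemma~\ref{lem:HJB}(a), uniformly in $z$,
\[ H_0(z,\psi'(z))\leq\frac1\epsilon\int_{z-\epsilon}^z\{F_0(w)+r(z-w)V_0'(w)\}\,dw=F_0(z)+O(\epsilon). \]
Let $z_\epsilon$ maximise $V_1-\psi$ on $[a_0+\epsilon,\bar a]$. Then $D(z_\epsilon)\to D^*$, so $z_\epsilon\neq a_0+\epsilon$ for small $\epsilon$, and $z_\epsilon$ is a local maximum. By Lemma~\ref{lem:HJB}(b) and \eqref{eq:diff},
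\[ F_1(z_\epsilon)\leq H_0(z_\epsilon,\psi'(z_\epsilon))+\Delta\psi'(z_\epsilon)\leq F_0(z_\epsilon)+\Delta q+O(\epsilon). \]
Hence $N(D^*)\leq\Delta q$, which gives \eqref{eq:step1}.

Since $D$ is Lipschitz and exceeds $D(a_0)$ on $(a_0,x']$, there are points $z_n\in\sR$ with $z_n\downarrow a_0$ and $D'(z_n)>0$. By Lemma~\ref{lem:envelope}, $V_1'(z_n)=L(z_n)\to q$. Passing to the limit in Lemma~\ref{lem:HJB}(a) gives $F_1(a_0)=H_1(a_0,q)$. Therefore
\[ F_0(a_0)-H_0(a_0,q)=\Delta q-N(D(a_0))>0. \]

Choose an interval $J$, which is a neighbourhood of $a_0$, on which $H_0(\cdot,q)<F_0$. By Lemma~\ref{lem:HJB}(b), $Z(a)=V_0(a)-qa$ has no local maximum in $J$. By the definition of $q$, $Z$ is non-increasing on $[a_0,\bar a]$. It follows that $a_0>0$. It also follows that for $z\in J$ with $z<a_0$ the maximum of $Z$ over $[z,a_0]$ is attained at $z$, since any other maximiser would be a local maximum. Thus $Z$ is non-increasing on $J$, and $V_0'\leq q$ on $J\cap\sR$. Equality is excluded by Lemma~\ref{lem:HJB}(a). So for $a\in J\cap\sR$ with $a<a_0$,
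\[ V_0'(a)<q\leq L(a)=\max\{V_0'(a),V_1'(a)\}, \]
and hence $D'(a)>0$. This contradicts the fact that $a_0$ minimises $D$ on $[0,x']$.

\medskip\noindent
\emph{The case $r\geq\rho$.} Let $a_1$ be the smallest maximiser of $D$ on $[x,\bar a]$, so that $a_1>x$. Let $q=\ell(a_1)$ and $D_*=\min_{[0,a_1]}D<D(a_1)$. Now take $\psi(z)=\epsilon^{-1}\int_z^{z+\epsilon}V_1(w)\,dw$ on $[0,a_1-\epsilon]$. Then $\psi'\geq q$ and $H_1(z,\psi'(z))\leq F_1(z)+O(\epsilon)$. A maximiser $z_\epsilon$ of $V_0-\psi$ satisfies $D(z_\epsilon)\to D_*$, so for small $\epsilon$ it is not the right endpoint, and
\[ F_0(z_\epsilon)\leq H_1(z_\epsilon,\psi'(z_\epsilon))-\Delta\psi'(z_\epsilon)\leq F_1(z_\epsilon)-\Delta q+O(\epsilon). \]
Hence $N(D(a_1))>N(D_*)\geq\Delta q$.

There are points $z_n\in\sR$ with $z_n\uparrow a_1$ and $D'(z_n)>0$, and at these $V_0'(z_n)=\ell(z_n)\to q$. So $F_0(a_1)=H_0(a_1,q)$ and
\[ F_1(a_1)-H_1(a_1,q)=N(D(a_1))-\Delta q>0 . \]
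The function $V_1(a)-qa$ is non-decreasing on $[0,a_1]$ and has no local maximum near $a_1$. As above, $a_1<\bar a$ and $V_1'>q$ at the points of $\sR$ near $a_1$. At those to the right of $a_1$ we have $V_1'>q\geq\ell=\min\{V_0',V_1'\}$, and so $D'>0$. This contradicts the fact that $a_1$ maximises $D$ on $[x,\bar a]$.

\medskip
Thus $D$ is non-increasing in both cases. If it is constant on an interval, then by \eqref{eq:diff} and Lemma~\ref{lem:HJB}(a) both value functions have the constant slope $p=N(D)/\Delta\geq m$ there. Differentiating $F_0=H_0(\cdot,p)$ gives $\rho p=rp$, so $r=\rho$.

We now know that $V_1'\leq V_0'$ on $\sR$. If $r\leq\rho$, then Lemma~\ref{lem:envelope} gives $V_0'=L$ almost everywhere, and $V_0$ is concave. If $r\geq\rho$, then $V_1'=\ell$ almost everywhere, and $V_1$ is concave. Finally, suppose $r\leq\rho$ and $\Lambda_1=\{\delta\}$. Applying \eqref{eq:DPP} at the first transition,
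\[ V_1(a)=\sup\int_0^\infty e^{-(\rho+\delta)t}\{u(c_t)-C_1(\delta)+\delta V_0(A_t)\}\,dt, \]
where the supremum is over deterministic paths with income $y_1$ which start at $a$ and stay in $[0,\bar a]$. The constraints are linear and the objective is concave, so $V_1$ is concave.
\end{proof}

\begin{cor}\label{cor:behaviour}
Consider the optimal strategy of Proposition~\ref{prop:verify}.
\begin{enumerate}
\item[(a)] The job-finding rate $\lambda_0^*$ is non-increasing in wealth, and the rate of job loss $\lambda_1^*$ is non-decreasing. If $r\neq\rho$, the same is true of every selection of maximisers in \eqref{eq:rate}.
\item[(b)] If $r\leq\rho$, then during each spell of unemployment wealth and consumption are non-increasing, and the job-finding rate is non-decreasing.
\item[(c)] Suppose that $r\leq\rho$ and job loss is exogenous, or that $r=\rho$. Then the right to enter any given number of fair lotteries over wealth in $[0,\bar a]$, at stopping times, has no value.
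\end{enumerate}
\end{cor}

\begin{proof}
If $\lambda$ and $\lambda'$ attain $\Psi_i(z)$ and $\Psi_i(z')$, then $(\lambda-\lambda')(z-z')\geq0$. This gives (a).

For (b), suppose that a component of $\{\Theta_0>0\}$ has a right piece. On it $V_0'>\pi_0$. Since $\Psi_0(D)$ is non-increasing, $\Theta_0'\geq\rho V_0'-r\pi_0>0$ almost everywhere on the piece. This is impossible because $\Theta_0$ vanishes at the outer endpoint. So the unemployed worker never saves, and the remaining claims follow from (a) and the concavity of $V_0$.

In (c) both value functions are concave. By \eqref{eq:DPP}, accumulated discounted utility plus $e^{-\rho t}V_{I_t}(A_t)$ is a supermartingale between lotteries. By Jensen's inequality its conditional mean does not increase at a lottery.
\end{proof}

Next we remove the upper bounds. Let $\bar a=\infty$, let each $\Lambda_i$ be a non-empty closed subset of $[0,\infty)$, and let $C_i\geq0$ be lower semi-continuous and bounded on bounded sets. Define $V_i$ using admissible strategies which have bounded rates and satisfy $\E\int_0^\infty e^{-\rho t}\{u(c_t)_-+C_{I_t}(\lambda_t)\}dt<\infty$. This covers power costs on $[0,\infty)$. It also covers linear costs, under which the worker can change status almost at once for a fixed fee.

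\begin{cor}\label{cor:unbounded}
If the value functions of the unbounded problem are finite, then $D$ is non-increasing and the concavity statements of Theorem~\ref{thm:main} hold on $[0,\infty)$.
\end{cor}

\begin{proof}
For large $n$ let $V_i^n\leq V_i$ be the value when wealth and rates are capped at $n$. Follow a given strategy until time $T$, and thereafter hold wealth fixed and use a fixed rate in each state. The new strategy is admissible in the $n$th problem for all large $n$, and the lower limit of its payoff as $T\to\infty$ is at least the original payoff. Hence $V_i^n\to V_i$ pointwise. Monotonicity and concavity pass to the limit.
\end{proof}

\section{Discrete time}

We turn to the discrete-time model of~\cite{LT}, without the lotteries. Let $\beta$ be the discount factor, $R$ the gross interest rate, $\eta$ the probability of job loss and $s\in[0,1]$ the chosen probability of finding a job. Take $u(c)=c^{1-\gamma}/(1-\gamma)$ with $\gamma>1$, and let the cost of search be $s^2/2$. The value functions are the bounded continuous solutions of
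\begin{align*}
V_0(a)&=\max_{a',s}\big\{u(Ra+y_0-a')-\tfrac12s^2+\beta[sV_1(a')+(1-s)V_0(a')]\big\},\\
V_1(a)&=\max_{a'}\big\{u(Ra+y_1-a')+\beta[(1-\eta)V_1(a')+\eta V_0(a')]\big\},
\end{align*}
where $a'\in[0,\bar a]$ and consumption is positive. In this section we fix any
\begin{equation}\label{eq:params}
\beta\in(0,1),\qquad \eta\in(0,\tfrac12],\qquad R\in(1,\tfrac65]\cap\mathbb Q,\qquad \bar a\in[1,\infty),
\end{equation}
and we set $y_0=2-R$ and $y_1=y_0+\Delta$ with $\Delta=1/\sqrt2$.

When $\gamma$ is large the worker will do almost anything to keep consumption from falling below one, and cares little for more. Savings are then useful because they postpone the date at which she must find a job with certainty, and they do so in whole periods. A little extra wealth may buy no further period in the current spell, and yet buy one in the next spell if she finds a job now. In that case it raises the return to search.

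To make this precise let $x=1-a$ and $f_i(x)=Rx-i\Delta$. The budget equation becomes
\begin{equation}\label{eq:xbudget}
x'=f_i(x)+c-1,\qquad 1-\bar a\leq x'\leq1 .
\end{equation}
Consider pairs $G=(G_0,G_1)$ of functions on $(-\infty,1]$ such that $G_1$ is bounded, $G_0$ is bounded on $(-\infty,1/R]$, and $G_0=\infty$ on $(1/R,1]$. With the convention $0\cdot\infty=0$, let
\[ Q_G(x,s)=\tfrac12s^2+\beta sG_1(x)+\beta(1-s)G_0(x). \]
Define a new pair $TG$ by
\begin{align*}
(TG)_0(x)&=\min_{s\in[0,1]}Q_G(Rx,s), && x\leq1/R,\\
(TG)_1(x)&=\beta\{(1-\eta)G_1+\eta G_0\}(Rx-\Delta), && x\leq1.
\end{align*}
The second expression is finite because $R-\Delta\leq\Delta/R<1/R$. The map $T$ is a contraction for the uniform norm on the finite parts. Let $G^0$ be the pair whose finite parts vanish, let $G^k=T^kG^0$, and from now on let $G$ be the limit. The components of $G^k$ and $G$ are non-negative and non-decreasing, and vanish on $(-\infty,0]$.

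\begin{lem}\label{lem:limit}
For $x\leq1/R$ the unique minimiser of $Q_G(x,\cdot)$ is $\sigma(x)=\beta\{G_0(x)-G_1(x)\}$. There are points $0<x^*<x^\circ<1/R$ with $\sigma(x^\circ)<\sigma(x^*)$. Each of $G_0$ and $G_1$ has a discontinuity in $(0,1/R)$.
\end{lem}

\begin{proof}
We have $G_1=0$ on $(-\infty,\Delta/R]$. Since $R-\Delta\leq\Delta/R$, it follows that
\begin{equation}\label{eq:G1}
G_1(x)=\beta\eta\,G_0(Rx-\Delta),\qquad x\leq1 .
\end{equation}
As $Rx-\Delta\leq x$, this gives $G_1\leq G_0$. Taking $s=1$ shows that the supremum $\bar G$ of the finite part of $G_0$ satisfies $\bar G\leq\frac12+\beta^2\eta\bar G$, so $\bar G<1$. Hence $0\leq\sigma<\beta$, and the first claim follows.

For $x\in(R^{-2},R^{-1}]$ the choice $s=1$ is forced, so $G_0(x)\geq Q_G(1/R,1)>G_0(R^{-2})$. Thus $G_0$ is discontinuous from the right at $R^{-2}$. For $x<x'\leq R^{-2}$, using the effort $\sigma(Rx')$ at both points gives
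\[ G_0(x')-G_0(x)\geq\beta(1-\beta)\{G_0(Rx')-G_0(Rx)\}. \]
So $G_0$ is discontinuous from the right at $R^{-n}$ for every $n\geq2$. Fix such an $n$ with $R^{-n}<1-\Delta$, and let
\[ x^*=(\Delta+R^{-n})/R\in(0,1/R). \]
By \eqref{eq:G1}, $G_1(x^*+)>G_1(x^*)$. It remains to show that $G_0$ is continuous at $x^*$, for then $\sigma(x^*+)<\sigma(x^*)$.

By induction on $k$, the finite part of $G^k_i$ is continuous at $x$ unless some composition $f_{i_j}\circ\cdots\circ f_{i_1}$, with $j\geq1$ and $i_1=i$, maps $x$ to $1/R$. By uniform convergence the same is true of $G_i$. If $i_1=0$, the image of $x^*$ is
\[ R^{j-1-n}+\Delta\Big(R^{j-1}-\sum_{l=2}^ji_lR^{j-l}\Big). \]
The bracket is a monic polynomial with integer coefficients, evaluated at a rational number which is not an integer. It is therefore rational and non-zero. So the image is irrational, and cannot equal $1/R$.
\end{proof}

\begin{thm}\label{thm:discrete}
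For any parameters as in \eqref{eq:params} there are wealth levels $0<a_1<a_2<1$ such that, for all sufficiently large $\gamma$, every optimal effort at $a_1$ is strictly smaller than every optimal effort at $a_2$. Moreover, for all sufficiently large $\gamma$, the function $V_1-V_0$ fails to be non-increasing, and neither $V_0$ nor $V_1$ is concave.
\end{thm}

\begin{proof}
Write $P_i^\gamma(x)=-V_i(1-x)\geq0$. Suppose $x\in[0,1]$ and $G_i(x)<\infty$. In each period let the worker choose $x'=f_i(x)_+$, and if unemployed let her use effort $\sigma(x')$ when $x'\leq1/R$ and effort $1$ otherwise. She then remains in states where $G$ is finite, her expected discounted cost of effort is $G_i(x)$, and her consumption is at least one. Hence
\begin{equation}\label{eq:upper}
P_i^\gamma(x)\leq G_i(x)+\frac1{(\gamma-1)(1-\beta)} .
\end{equation}

We claim that, for each $k$, whenever $\gamma\to\infty$ along a sequence and $x_\gamma\to x$,
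\begin{equation}\label{eq:lower}
\liminf P_i^\gamma(x_\gamma)\geq G_i^k(x).
\end{equation}
We may pass to a subsequence along which $P_i^\gamma(x_\gamma)$ tends to the lower limit, assumed finite, and optimal choices $(x'_\gamma,s_\gamma)$ converge to some $(x',s)$. If consumption had a limit below one, its disutility would tend to infinity. So \eqref{eq:xbudget} gives $f_i(x)\leq x'\leq1$. In particular $x\leq1/R$ if $i=0$, which proves the claim for $k=0$. If the claim holds for $k$, then for $i=0$ the Bellman equation and the monotonicity of $G^k$ give
\begin{equation}\label{eq:effort}
\lim P_0^\gamma(x_\gamma)\geq Q_{G^k}(x',s)\geq Q_{G^k}(Rx,s)\geq G_0^{k+1}(x).
\end{equation}
The same argument for $i=1$ gives $\lim P_1^\gamma(x_\gamma)\geq G_1^{k+1}(x)$. This proves the claim.

By \eqref{eq:upper} and \eqref{eq:lower}, $P_i^\gamma\to G_i$ pointwise on $[0,1/R]$. Now fix $x\in[0,R^{-2}]$, and let $s$ be any limit point of optimal efforts at $x$. Letting $k\to\infty$ in \eqref{eq:effort} gives $G_0(x)\geq Q_G(Rx,s)$, so $s=\sigma(Rx)$. Take $a_1=1-x^\circ/R$ and $a_2=1-x^*/R$. The optimal efforts at these points converge to $\sigma(x^\circ)$ and $\sigma(x^*)$ respectively, and the first assertion follows from Lemma~\ref{lem:limit}.

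Similarly, $\beta(V_1-V_0)$ converges to $\sigma(x^\circ)$ at $1-x^\circ$, and to the larger value $\sigma(x^*)$ at the larger wealth $1-x^*$. Finally, if $V_i$ were concave along a sequence $\gamma\to\infty$, then $G_i$ would be convex, and hence continuous, on $(0,1/R)$. This contradicts Lemma~\ref{lem:limit}.
\end{proof}

\begin{rem}
The optimal effort is $\beta(V_1-V_0)(a')$ whenever this lies in $[0,1]$, so the wealth effect also fails if wealth is measured after consumption. Further, for fixed $\gamma$ the conclusions survive any sufficiently small uniform perturbation of the cost within the continuous functions. In particular they hold for some strictly convex costs with infinite derivative at $s=1$.
\end{rem}

\section{Further examples}

We return to continuous time and show that the hypotheses for concavity in Theorem~\ref{thm:main} are needed. In each example effort drops at some level of wealth. A worker below that level wants to run down her wealth, and a worker above it wants to save. The next lemma says that this is incompatible with concavity.

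\begin{lem}\label{lem:skiba}
Let $a^*,y>0$. Suppose that near $a^*$ the function $V$ is concave and $C^1$ with $V'>0$, the function $\phi$ is Lipschitz, and $\rho V-\phi=u^*(V')+(ra+y)V'$. Let $g=(\rho-r)V'-\phi'$. Then there is no $\theta>0$ such that $g\geq\theta$ almost everywhere just to the left of $a^*$ and $g\leq-\theta$ almost everywhere just to the right.
\end{lem}

\begin{proof}
Suppose there is such a $\theta$, and let $\mu=ra+y-\chi(V')$. Since $V'$ is continuous and monotone, the chain rule gives $g\,da=\mu\,dV'$ as measures. If $\mu(a^*)\neq0$, then $g$ has one sign near $a^*$. So $\mu(a^*)=0$, that is, $V'(a^*)=u'(ra^*+y)$. The non-negative function $\rho V-\phi-u(ra+y)$ then vanishes at $a^*$. But its derivative $g+r\{V'-u'(ra+y)\}$ is negative just to the right of $a^*$, a contradiction.
\end{proof}

In what follows $u$, $\rho$, $\bar a$ and the incomes are arbitrary and fixed, while the rates, the costs and $r-\rho$ are $O(\epsilon)$. Then
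\[ V_i(a)\to v_i(a):=u(\rho a+y_i)/\rho \]
uniformly as $\epsilon\downarrow0$. The lower bound comes from holding wealth fixed, and the upper bound from \eqref{eq:budget} and the tangent to $u$ at $\rho a+y_i$. Fix $a^\circ\in(0,\bar a)$ and let $p_i=u'(\rho a^\circ+y_i)$, which is strictly decreasing in $i$.

In each example we suppose, for a contradiction, that all the value functions are concave along a sequence $\epsilon\downarrow0$. They are then $C^1$ by Lemma~\ref{lem:HJB}(c), and $V_i'\to v_i'$ locally uniformly on $(0,\bar a)$.

\subsection{An interest rate above the discount rate}

Let $\kappa=(v_1-v_0)(a^\circ)$ and $K>p_0/(p_0-p_1)$. Take
\[ r=\rho+\epsilon,\qquad \Lambda_0=[0,K\epsilon],\quad C_0(\lambda)=\kappa\lambda,\qquad \Lambda_1=\{\epsilon\},\quad C_1=0 . \]
For small $\epsilon$, $D$ crosses the level $\kappa$ downwards at a point $a^*$ which tends to $a^\circ$. Apply Lemma~\ref{lem:skiba} to $V_0$, with $\phi=K\epsilon(D-\kappa)_+$. The left and right limits of $g/\epsilon$ at $a^*$ converge to $K(p_0-p_1)-p_0>0$ and $-p_0<0$, which is the required contradiction. Since $V_1$ is concave by Theorem~\ref{thm:main}, $V_0$ is not concave for small $\epsilon$.

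\subsection{Effort to keep a job}

With the same $\kappa$ and $K$, take
\[ r=\rho-\epsilon,\qquad \Lambda_0=\{\epsilon\},\quad C_0=0,\qquad \Lambda_1=[0,K\epsilon],\quad C_1(\lambda)=\kappa(K\epsilon-\lambda). \]
Apply the lemma to $V_1$, with $\phi=-K\epsilon\min\{D,\kappa\}$. The two limits are now $p_1>0$ and $p_1-K(p_0-p_1)<0$. Since $V_0$ is concave, $V_1$ is not concave for small $\epsilon$.

In both of these examples the worker would strictly gain from a lottery. Nevertheless Corollary~\ref{cor:behaviour}(a) describes her behaviour when none is available.

\subsection{A job ladder}

Finally let $r=\rho$, and add a better job with income $y_2>y_1$, in the manner of Lise~\cite{Lise}. In every state the worker chooses an offer rate $\lambda\in[0,2K\epsilon]$ at cost $\kappa\lambda/2$. Each offer pays $y_1$ or $y_2$ with equal probability and may be declined, and jobs end at rate $\epsilon$. The proofs of Lemmas~\ref{lem:lip} and~\ref{lem:HJB} apply with only notational changes. Take $\kappa=(v_2-v_1)(a^\circ)$ and $K>(p_0-p_1)/(p_1-p_2)$. The equation for $V_1$ has
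\[ \phi=K\epsilon(V_2-V_1-\kappa)_+-\epsilon(V_1-V_0). \]
At the point near $a^\circ$ where $V_2-V_1=\kappa$, the left and right limits of $g/\epsilon$ converge to $K(p_1-p_2)-(p_0-p_1)>0$ and $-(p_0-p_1)<0$. So for small $\epsilon$ at least one of the three value functions is not concave, although $r=\rho$ and job loss is exogenous.

\begin{rem}
Changing the costs uniformly by at most $\theta$ changes the value functions by at most $\theta/\rho$. Hence the linear costs in all three examples can be replaced by strictly convex ones.
\end{rem}

\section{Conclusion and discussion}

Whether the theory of job search with savings needs lotteries depends on how time is modelled. In the continuous-time model with two employment states it does not. Effort falls with wealth for every cost function and every non-negative interest rate. In the case most used in applications, where job loss is exogenous and $r\leq\rho$, both value functions are concave and continuously differentiable. In discrete time both concavity and the wealth effect can fail, so a theorem such as that of Lentz and Tran{\ae}s requires lotteries or some other additional hypothesis.

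Our counterexample uses high risk aversion, and a worker who can make herself almost certain of a job within one period. It is consistent with the absence of non-concavities in simulations at moderate parameter values. We have not identified the parameters for which the discrete-time model is concave.

Our positive results concern a stationary environment, and do not cover benefits which expire at a fixed date. The proof of Lemma~\ref{lem:envelope} works for any finite number of employment states, but the passage from that lemma to Theorem~\ref{thm:main} uses the fact that there are two. We have seen that concavity can fail on a job ladder. We leave open whether search effort must fall with wealth there.

\end{document}
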